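# Single and double re-entrance in the spin-anisotropic quantum spherical model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shape of the quantum critical line $g_c(\lambda,d)$ of the spin-anisotropic quantum spherical model is established for all anisotropies $\lambda>0$ and all real dimensions $d>1$. The model was reported to be re-entrant for $1<d\lesssim2.065$, where the initial slope of $g_c$ was found to be negative. We prove that this slope equals $4d$ for every $d>2$, and that re-entrance nevertheless persists up to a sharp threshold $d_*$, with $2.07<d_*<2.1$. The line has exactly one turning point for $1<d\le2$, exactly two for $2<d<d_*$, and none for $d\ge d_*$. The intermediate regime is doubly re-entrant. If the spherical constraint is imposed directly on the spins, re-entrance occurs precisely when the return probability of the lattice random walk exceeds $1/3$. This includes the simple cubic lattice in three dimensions.

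## 1 Introduction

The spherical model [1,2] and its quantum version [3,4,5] are among the few systems whose phase diagram can be studied exactly as a function of the dimension. Wald and Henkel [6] extended the quantum model by a coupling between neighbouring momenta, modelled on the anisotropy of the quantum XY chain. In zero field and in units $J=\hbar=1$, their *spin-anisotropic quantum spherical model* reads

$$
H=\sum_{\mathbf n}\Big[\frac g2P_{\mathbf n}^2+sS_{\mathbf n}^2-\sum_{j=1}^d\Big(\frac{1+\lambda}{2}S_{\mathbf n}S_{\mathbf n+\mathbf e_j}+\frac{(1-\lambda)g}{4s}P_{\mathbf n}P_{\mathbf n+\mathbf e_j}\Big)\Big],
\tag{1.1}
$$

with $[S_{\mathbf n},P_{\mathbf m}]=\mathrm i\delta_{\mathbf{nm}}$ on the hypercubic lattice. We take $\lambda\ge0$ and work at zero temperature.

It was shown in [6] that for $0<\lambda\le1$ the transition at $g=g_c(\lambda,d)$ belongs to the class of the classical spherical model in $d+1$ dimensions. The same was conjectured for $\lambda>1$. The most striking finding was that $g_c$ need not be monotonic in $\lambda$. From an expansion at small $\lambda$, evaluated numerically, the initial slope of $g_c$ was found to change sign at $d\approx2.065$, and this value was identified as the limit of re-entrance. It has since been quoted in work on the dynamics of the model [7], and the re-entrant scenario has served as a benchmark for numerical studies of XY and SU(3) magnets [8,9]. To our knowledge, the threshold has not been re-examined and the number of turning points has not been determined.

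The spherical parameter $s$ can be fixed in two ways. With $e_0$ the ground-state energy per site, these are

$$
\text{(I)}\quad \partial e_0/\partial s=1,\qquad\qquad \text{(II)}\quad\langle S_{\mathbf n}^2\rangle=1 .
\tag{1.2}
$$

They are identified in [6], but they differ for $\lambda\neq1$, because the momentum coupling in (1.1) depends on $s$. The critical line of [6] is computed from (I), whereas the model is defined through (II) in [7]. We solve both problems.

Section 2 sets up the formalism, treats the transition for arbitrary $\lambda>0$, and derives the shape of the critical line for (I) and (II). We conclude in section 3. Appendix A collects inequalities for Bessel functions, appendices B and C treat the slope and the curvature of the line, and appendix D covers the range $2\le d\le2.1$. All decimal numbers in the proofs are values of explicit functions at stated points, or quoted lattice constants.

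## 2 Shape of the quantum critical line

### 2.1 General formalism

The normal modes of (1.1) are stable for $s>s_c=(1+\lambda)d/2$ [6]. We use the variables

$$
x=\frac1d\sum_j\cos k_j,\quad r=\frac{1-\lambda}{1+\lambda},\quad\delta=1-r,\quad u=\frac{s_c}{s},\quad a=1-x,\quad b=1-rx,\quad\nu=\frac d2 ,
$$

and write $\mathbb E$ for the average over the Brillouin zone. Then $e_0=\sqrt{gs/2}\;\mathbb E\sqrt{(1-ux)(1-rux)}$. Both constraints take the form $g=8s/F^2$, with

$$
F_{\rm I}=\mathbb E\,\frac{1-ru^2x^2}{\sqrt{(1-ux)(1-rux)}},\qquad
F_{\rm II}=\mathbb E\,\sqrt{\frac{1-rux}{1-ux}} .
\tag{2.1}
$$

For real $d$ we use the continuation of [6], namely $\mathbb E\,e^{vx}=h(v):=I_0(v/d)^d$. Explicitly, for a polynomial $q$,

$$
\mathbb E\big[q(x)a^{-\alpha}b^{-\beta}\big]=\int_0^\infty\!\!\int_0^\infty\frac{v_1^{\alpha-1}v_2^{\beta-1}e^{-v_1-v_2}}{\Gamma(\alpha)\Gamma(\beta)}\,\big(q(\partial)h\big)(v_1+rv_2)\,dv_1dv_2 .
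\tag{2.2}
$$

For $u<1$, one replaces $h(v)$ by $h(uv)$.

The functions $e^{-|v|}h^{(n)}(v)$ are $O(|v|^{-d/2})$ and have differentiable asymptotic expansions. Hence for $\alpha=\frac12$, $d>1$ and $|r|<1$ the integral converges, can be differentiated in $r$, and can be integrated by parts without contributions from infinity. Algebraic identities may therefore be used under $\mathbb E$. Positivity of $\mathbb E$ is not automatic for non-integer $d$, and will be proved where it is needed.

Next, define

$$
G(t)=\mathbb E\frac1{1-tx}=\int_0^\infty\! e^{-v}h(tv)\,dv,\qquad Q(t)=\mathbb E\frac{x^2}{1-tx}=\frac{G(t)-1}{t^2}.
$$

The function $Q$ is even, and it is positive and convex by appendix A. Since $e^{-v}h(v)\simeq(\nu/\pi v)^\nu$ for large $v$,

$$
Q'(t)\simeq(\nu/\pi)^\nu\,\Gamma(2-\nu)\,(1-t)^{\nu-2}\qquad(t\to1,\ d<4).
\tag{2.3}
$$

For $d=4$ the divergence is logarithmic, and for $d>4$ the function $Q'$ is bounded.

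Put $t=1-\delta\xi$, and let a bar denote the average over $\xi\in[0,1]$ with weight $1/(\pi\sqrt{\xi(1-\xi)})$. The Feynman identity, used as in [6], gives

$$
F_{\rm I}=1+\overline{(t^2-r)\,u^2Q(ut)},\qquad F_{\rm II}=1+\overline{t(t-r)\,u^2Q(ut)} .
\tag{2.4}
$$

We have $t^2-r=\delta(1-2\xi)+\delta^2\xi^2$. Integration by parts gives, for a function $\psi(t)$,

$$
\overline{(1-2\xi)\psi(t)}=2\delta\,\overline{\xi(1-\xi)\psi'(t)},
\tag{2.5}
$$

and therefore

$$
F_{\rm I}=1+\delta^2\;\overline{\xi^2u^2Q(ut)+2\xi(1-\xi)u^3Q'(ut)} .
\tag{2.6}
$$

### 2.2 Quantum phase transition

Both $F_{\rm I}$ and $F_{\rm II}$ increase with $u$. For $r\ge0$ this is evident from (2.4) and (2.6). For $r<0$, the terms with $t<0$ that have the wrong sign carry the weights $\sqrt{(1-t)(t-r)}$ and $|t|\sqrt{(t-r)/(1-t)}$, respectively. These weights are smaller at $t$ than at $|t|$, so the sum of the two contributions again increases with $u$.

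Thus $g$ increases strictly with $s$. The constraint has a unique gapped solution for $g>g_c:=g(s_c)$, and the system is ordered for $g<g_c$.

Since $t\ge r>-1$, the only singularity of (2.4) as $u\to1$ comes from $t=1$. There both prefactors equal $\delta>0$. By (2.3), for $d\le3$ the singular part of $\partial_uF$ is a positive multiple of $\int_0^1\xi^{-1/2}(1-u+\delta\xi)^{\nu-2}d\xi$. For $d>3$, $\partial_uF$ has a finite limit. With $\sigma=s-s_c\to0$, we obtain

$$
g-g_c\ \propto\ \sigma^{(d-1)/2}\ \ (d<3),\qquad \sigma\ln(1/\sigma)\ \ (d=3),\qquad\sigma\ \ (d>3).
\tag{2.7}
$$

This is the relation from which the critical exponents are derived in [6]. It holds for all $\lambda>0$ and both constraints, as conjectured there for $\lambda>1$.

From now on $u=1$. Writing $\Phi(r)=\sqrt{1+r}\,F(r)$, we have

$$
g_c=\frac{8d}{\Phi^2},\qquad \frac{\partial\ln g_c}{\partial\lambda}=\frac{D}{(1+\lambda)F},\qquad D:=2\sqrt{1+r}\;\Phi'(r).
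\tag{2.8}
$$

The turning points of $g_c$ are thus the sign changes of $D$.

As $\lambda\to0$, one has $F\to1$ and $g_c\to4d$. As $\lambda\to\infty$, $F$ stays bounded, because $Q=O((1-t^2)^{-\beta})$ for some $\beta<\frac12$ and $1-t^2\ge\delta^2\xi(1-\xi)$. Hence $g_c\to\infty$.

### 2.3 Single and double re-entrance

**Theorem 1.** *For constraint (I), there is a dimension $d_*$, with $2.07<d_*<2.1$, such that the following holds on $\lambda>0$.*

*(i) For $1<d\le2$, $g_c$ has exactly one stationary point. It is a minimum and lies at $\lambda<1$.*

*(ii) For $2<d<d_*$, $g_c$ has exactly two stationary points, a maximum at $\lambda_1$ and a minimum at $\lambda_2$, with $0<\lambda_1<\lambda_2<\frac13$.*

*(iii) For $d\ge d_*$, $g_c$ is strictly increasing.*

*Moreover,*

$$
\frac{\partial g_c}{\partial\lambda}\Big|_{\lambda=0^+}=\begin{cases}-\infty&1<d<2\\ 8(1-4/\pi)&d=2\\ 4d&d>2,\end{cases}
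\tag{2.9}
$$

*and, with Euler's constant $C_E$,*

$$
\lambda_1\simeq2\pi e^{-1-C_E}\,(\pi/4)^{2/(d-2)}\qquad(d\searrow2).
\tag{2.10}
$$

The proof has four steps.

**1.** We begin near $\lambda=0$. In appendix B it is shown that $D\to1$ for all $d>2$, and that for $1<d<4$

$$
1-D\simeq B\,\delta^{\nu-1},\qquad B:=4\Big(\frac\nu\pi\Big)^{\nu}\frac{\Gamma(2-\nu)\Gamma(\nu-\frac12)}{\sqrt\pi\,\Gamma(\nu)} .
\tag{2.11}
$$

Since $B=4/\pi$ at $d=2$, this gives (2.9). It also gives

$$
\frac{g_c}{4d}=1+\lambda-\frac Bd\,(2\lambda)^{d/2}+o(\lambda^{d/2})\qquad(1<d<4).
\tag{2.12}
$$

The slope $4d$ disagrees with the slope found in [6], but it is easily checked. At $u=r=1$, the $r$-derivative of the integrand of $F_{\rm I}$ in (2.1) is $x/2$, whose average vanishes. Only the factor $s_c\propto1+\lambda$ contributes.

**2.** For $\lambda\ge1$, appendix C shows that $D>0$ in every dimension $d>1$.

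**3.** For $1<d\le2$, appendix C shows that $\Phi$ is strictly concave. By steps 1 and 2, $\Phi'$ is positive at $r=0$ and negative near $r=1$. This proves (i).

**4.** For $d\ge2$ and $0<r<1$, $D$ increases strictly with $d$ (appendix B). Put

$$
z=\frac{\delta}{r}=\frac{2\lambda}{1-\lambda},\qquad\Psi(z)=2\sqrt2\,\Phi'(r),
$$

so that $\Psi$ has the sign of $D$. Appendix D proves the following.

- (a) $\Psi>0$ for $z\ge1$ and $d\ge2$.
- (b) For $2<d\le2.1$, $\Psi$ first decreases strictly and then increases strictly on $0<z\le1$.
- (c) For $d=2.1$, $\Psi>0$ everywhere.
- (d) For $d=2.07$, $\Psi(0.006)<0$.

By monotonicity and continuity in $d$, the dimensions $d\ge2$ for which $\Psi$ takes a negative value form an interval $[2,d_*)$. By (d), $d_*>2.07$.

As $d\nearrow d_*$, the negative values stay in a compact range of $z$, by (a) and by comparison with $d=2.07$ at small $z$. So $\Psi$ has a zero at $d=d_*$, and (c) gives $d_*<2.1$.

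For $2<d<d_*$ we have $\Psi(0^+)=1$. Hence (a) and (b) give exactly two zeros, both at $z<1$, that is, at $\lambda<\frac13$. At $d=d_*$, $\Psi\ge0$ has a single zero, and for $d>d_*$ it is positive. This proves (ii) and (iii). Eq. (2.10) is derived at the end of appendix D. ∎

In case (ii), fix $g$ between $\max\{g_c(0),g_c(\lambda_2)\}$ and $g_c(\lambda_1)$, and let $\lambda$ grow from zero. The ground state is successively disordered, ordered, disordered and ordered. *The model is doubly re-entrant for $2<d<d_*$.* By (2.10), the first turning point is exponentially close to $\lambda=0$ when $d$ is close to $2$, so it is easily missed numerically.

### 2.4 Re-entrance in three dimensions

Let $W=G(1)$ be the Watson integral of the lattice. For integer $d$, the probability that the simple random walk returns to its origin is $1-1/W$ [10,12].

**Theorem 2.** *For constraint (II) and $d>1$, the initial slope of $g_c$ is $4d(3-2W)$, where $W=\infty$ for $d\le2$. If $W>\frac32$, then $g_c$ has exactly one stationary point, a minimum at some $\lambda<1$. If $W\le\frac32$, then $g_c$ is strictly increasing.*

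**Proof.** Here $\Phi=\mathbb E\sqrt{(1+r)b/a}$. We use

$$
\partial_r^2\sqrt{(1+r)b}=-\frac{(1+x)^2}{4\,[(1+r)b]^{3/2}} .
\tag{2.13}
$$

Together with the positivity property of appendix A, this shows that $\Phi$ is strictly concave on $|r|<1$. Furthermore,

$$
D=\mathbb E\,\frac{1-(1+2r)x}{\sqrt{ab}}=1-\overline{t(1+2r-t)Q(t)} .
$$

At $r=0$ this equals $\mathbb E\sqrt a>0$. As $r\to1$, it tends to $1-2Q(1)=3-2W$. Concavity and (2.8) complete the proof. ∎

The function $W(d)$ is continuous for $d>2$ and strictly decreasing (appendix B). Its values $W(3)=1.5163\ldots$ [11] and $W(4)=1.239\ldots$ [12] place the threshold strictly between $3$ and $4$. *With constraint (II), the model is re-entrant on the simple cubic lattice.*

The proof uses only $|x|\le1$, $\mathbb Ex=0$ and the positivity of $\mathbb E$. It therefore applies to other Bravais lattices, with $x$ the normalised structure function and $2d$ replaced by the coordination number in $s_c$. The criterion is always that the return probability exceed $\frac13$. The bcc and fcc lattices have $W=1.393\ldots$ and $W=1.344\ldots$ [11], and are not re-entrant.

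## 3 Conclusions

We have determined all turning points of the quantum critical line of the model (1.1).

| constraint | one turning point | two turning points | monotonic |
|---|---|---|---|
| (I) | $1<d\le2$ | $2<d<d_*$ | $d\ge d_*$ |
| (II) | $W>3/2$, including $d=3$ | never | $W\le3/2$ |

For constraint (I), the re-entrance discovered in [6] is confirmed, but its boundary has a different origin. The initial slope changes sign at $d=2$ exactly. Above two dimensions, the linear term of (2.12) wins at the very smallest anisotropies, and the singular term takes over afterwards. Re-entrance ends when the resulting maximum and minimum merge at $d_*$. We have bounded $d_*$ but have no closed form for it.

The two constraints give the same scaling law (2.7), but different phase diagrams. In three dimensions one line is monotonic and the other is re-entrant. Comparisons with magnets that have finitely many components [8,9] should therefore specify the constraint.

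The doubly re-entrant window contains only non-integer dimensions. Whether it can be realised through long-range interactions, which mimic such dimensions, is left open.

## Appendix A. Bessel functions and positivity

Put $y=v/d$ and

$$
m=I_1(y)/I_0(y),\qquad\kappa=m',\qquad\chi=e^{-y}I_0(y),\qquad\varphi=\sqrt{2\pi y}\,\chi .
$$

In parts 1 to 3 we take $y>0$.

**1.** Since $\kappa$ is the variance of $\cos k$ under the weight $e^{y\cos k}$, it is positive. Bessel's equation gives

$$
\kappa=1-m^2-\frac my,\qquad y\kappa''=-3\kappa'-4m\kappa-2y\kappa^2-2ym\kappa' .
\tag{A.1}
$$

We use the standard barrier argument for this Riccati equation, see e.g. [13,14]. For small $y$, $\kappa\simeq\frac12-\frac3{16}y^2$. At any zero of $\kappa'$, (A.1) gives $\kappa''<0$. Hence $\kappa'<0$ throughout, so $m$ is concave and $m/y$ decreases. With (A.1), this yields

$$
\kappa\le\frac my\le\frac12,\qquad\kappa\le\frac{1-m^2}2,\qquad0\le-\kappa'\le2m\kappa .
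\tag{A.2}
$$

Amos' inequality [13] states that

$$
m\ge\frac{y}{\frac12+\sqrt{y^2+\frac94}},\qquad\text{equivalently}\qquad y^2\kappa\le2m^2 .
\tag{A.3}
$$

We also need

$$
ym(1-m)\le\tfrac12,\qquad\text{equivalently}\qquad y\kappa\le\frac{(1-m)(1+2m)}{2m}.
\tag{A.4}
$$

Suppose there is a first point of equality. There the derivative of $ym(1-m)$ equals $(1-m)(1-2m^2)/2m$ and must be non-negative, so $2m^2\le1$. But then $y^2\kappa=(1+2m)/4m^2>1\ge2m^2$, contradicting (A.3).

**2.** For $d=2$, the density of $x$ is

$$
\rho(x)=\frac2{\pi^2}\int_0^{\pi/2}\frac{d\theta}{\Delta}=\frac1{\pi\,\mathrm{AGM}(1,|x|)},\qquad\Delta^2=\cos^2\theta+x^2\sin^2\theta ,
$$

where AGM is the arithmetic-geometric mean. Differentiating and substituting $\tan\theta\mapsto\cot\theta/|x|$ gives $-x\rho'=\frac2{\pi^2}\int_0^{\pi/2}\cos^2\theta\,d\theta/\Delta$. This is at least $1/2\pi$. It is at most $\rho/2$, because $\cos^2\theta$ decreases while $1/\Delta$ increases. For $w:=3\rho+2x\rho'$ we obtain

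$$
\frac{2}{\pi(1+|x|)}\le\rho\le\frac1{\pi\sqrt{|x|}},\qquad2\rho\le w\le3\rho-\frac1\pi .
\tag{A.5}
$$

**3.** The following bounds hold:

$$
1-e^{-4y}\le\varphi^2\le1/m,\qquad\chi\ge e^{-y/6}/\pi .
\tag{A.6}
$$

The first follows from $\chi^2=\int_0^2\rho\,e^{-2ya}da$ and $\rho\ge1/\pi$. For the second, $(\ln\varphi^2m)'=(1-m)^2/m>0$ and $\varphi^2m\to1$ as $y\to\infty$. The third follows from $\chi\ge\pi^{-1}\int_0^1e^{-yk^2/2}dk$ and Jensen's inequality.

**4.** For real $y$, let $\mathbb E_yq=(q(\partial)h)(v)/h(v)$. This functional has the cumulants $m,\ \kappa/d,\ \kappa'/d^2,\ \kappa''/d^3,\ldots$

*For every real $d\ge1$, $\mathbb E_y$ is non-negative on squares of quadratic polynomials, and on $(1+x)$ times squares of linear polynomials.*

Indeed, $\kappa>0$ and $|m|<1$. The remaining conditions are the non-negativity of two Hankel determinants. Up to positive powers of $d$, these are

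$$
\kappa\kappa''-\kappa'^2+2d\kappa^3\qquad\text{and}\qquad(1+m)\kappa'-\kappa^2+d(1+m)^2\kappa .
$$

Both increase with $d$. Both are non-negative at $d=1$, where $\mathbb E_y$ is a probability measure on $[-1,1]$.

By (2.2), $\mathbb E[q\,a^{-1/2}b^{-\beta}]>0$ whenever $\mathbb E_yq>0$ for all $y$. Also $h''>0$ and $h''''\ge0$, so $Q(t)=\int_0^\infty e^{-v}h''(tv)\,dv$ is positive and convex.

## Appendix B. Slope of the critical line

From here on, only constraint (I) is considered. Differentiating (2.4) at $u=1$ and using (2.5) gives

$$
\partial_\delta F=\delta\;\overline{2\xi^2Q+\xi(1-\delta\xi^2)Q'} .
$$

Since $D=F-2(2-\delta)\partial_\delta F$, eq. (2.6) leads to

$$
1-D=\delta\;\overline{(8-5\delta)\,\xi^2Q(t)+2\xi\big[2(1-\delta)+\delta\xi-\delta(2-\delta)\xi^2\big]Q'(t)} .
\tag{B.1}
$$

**1.** Let $\delta\to0$. For $d<4$, (2.3) shows that the leading term is $4\delta\,\overline{\xi Q'}$. With $\overline{\xi^{\nu-1}}=\Gamma(\nu-\frac12)/\sqrt\pi\,\Gamma(\nu)$, this gives (2.11). In the same way $4\partial_\delta F\simeq B\delta^{\nu-1}$, which gives (2.12). For $d\ge4$, the right-hand side of (B.1) is $O(\delta\ln\delta)$.

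**2.** Let $0<\delta<1$. The square bracket in (B.1) is concave in $\xi$ and positive at $\xi=0$ and $\xi=1$, hence positive. To show that $D$ increases with $d$, it suffices to show that $Q(t)$ and $Q'(t)$ decrease with $d$ for $0<t<1$.

Now $t^2Q$ and $t^3Q'$ are integrals, with a positive weight independent of $d$, of $h-1$ and $vh'-2h+2$. At fixed $v>0$,

$$
\partial_dh=-h\omega,\qquad\omega:=ym-\ln I_0(y)=\int_0^yy'\kappa(y')\,dy'\in(0,y^2/4] .
$$

So $Q$ decreases with $d$, and so does $W$. Further,

$$
\partial_d(vh'-2h)=-h\big[(d\,ym-2)\,\omega+y^2\kappa\big].
$$

The bracket is positive if $d\,ym\ge2$. Otherwise, for $d\ge2$, it is at least

$$
\tfrac12y^2(2\kappa-1+ym)=\tfrac12y^2(y-2m)(m+1/y)>0 .
$$

## Appendix C. Curvature of the critical line

One checks that $F=\mathbb E\,(1-2x\partial_x)\sqrt{ab}$. Hence, by (2.13),

$$
\Phi''=-\frac{C(r)}{4(1+r)^{3/2}},\qquad C(r):=\mathbb E\,(1-2x\partial_x)\big[(1+x)^2a^{1/2}b^{-3/2}\big].
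\tag{C.1}
$$

**1.** Let $r\le0$. Carrying out the derivative gives $C=\mathbb E[p\,a^{-1/2}b^{-5/2}]$, where

$$
p=(1+r)(1+x)(1-3x+4x^2)-r(1+x)^2(1+x^2).
$$

Since $1-3x+4x^2=4(x-\frac38)^2+\frac7{16}$, appendix A gives $C>0$ for all $d>1$.

At $r=0$ we have $D=\mathbb E[(1+x-2x^2)a^{-1/2}]$, and only $y>0$ contributes to (2.2). By (A.1) and (A.3),

$$
\mathbb E_y(1+x-2x^2)\ge1+m-2m^2-2\kappa=m+2m/y-1>0 .
$$

So $\Phi'(0)>0$. By concavity, $D>0$ for all $r\le0$.

**2.** Let $r>0$, so that $b=r(a+z)$. Introduce

$$
K(Y)=\frac2\pi\int_0^1\sqrt{\frac{\xi}{1-\xi}}\;e^{-Y\xi}\,d\xi,\qquad e^{-3Y/4}\le K\le1,\qquad\int_0^\infty K\,dY=2 .
$$

The lower bound is Jensen's inequality. We have $a^{-1/2}(a+z)^{-3/2}=\int_0^\infty vK(zv)e^{-va}dv$. With $q=(1+x)^2(1-x)$, this gives

$$
\widetilde C(z):=r^{3/2}C(r)=d^2\int_0^\infty y\,K(d\,zy)\,\chi^d\,f_d(y)\,dy,
\tag{C.2}
$$

$$
f_d=\mathbb E_y[q-2xq'-2vxq]=\mathbb E_y\big[1-x+3x^2+5x^3-2d\,y\,(x+x^2-x^3-x^4)\big].
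$$

Inserting the cumulants shows that $f_d=-dA+A_0+A_1/d+A_2/d^2$ at fixed $y$, with coefficients independent of $d$. We need only two of them:

$$
A=2ym(1+m)^2(1-m),\qquad A_2=5\kappa'+2y\kappa''=-\kappa'(1+4ym)-8m\kappa-4y\kappa^2 .
$$

By (A.2),

$$
-12m\kappa\le A_2\le8ym^2\kappa\le2A .
\tag{C.3}
$$

The other two coefficients can be eliminated in favour of the values at the integer dimensions $1$ and $2$:

$$
d\,f_d=(2-d)f_1+2(d-1)f_2+(d-1)(2-d)\Big(A-\frac{A_2}{2d}\Big).
\tag{C.4}
$$

In these two dimensions $x$ has a density, and we may integrate by parts in $x$. The result is

$$
f_1=\mathbb E_y\big[(1+x)(3-x^2)\big]\Big|_{d=1},\qquad\chi^2f_2=\Xi(y):=\int_0^2w\,a(2-a)^2e^{-2ya}\,da .
\tag{C.5}
$$

Both are positive, the second by (A.5). Therefore (C.3) and (C.4) give $f_d>0$ for $1<d\le2$. Together with part 1, this shows that $\Phi$ is strictly concave on $|r|<1$ in these dimensions.

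## Appendix D. Dimensions $2\le d\le2.1$

Put $\varepsilon=\nu-1\le0.05$ and let $0<z\le1$. By (C.1),

$$
\Psi(z)=\Psi(0^+)+\frac14\int_0^zn(z')\,\widetilde C(z')\,dz',\qquad n(z)=\frac{1+z}{(1+z/2)^{3/2}}\in\Big[1,1+\frac z4\Big].
\tag{D.1}
$$

Here $\Psi(0^+)=1$ for $d>2$, and $\Psi(0^+)=1-4/\pi$ for $d=2$.

Write (C.4) as $f_d=(2-2/d)f_2-(d-2)U$, and define

$$
U=\frac1d\Big[f_1+(d-1)\Big(A-\frac{A_2}{2d}\Big)\Big],\qquad R=4-\varphi^dU,
$$

$$
V=\varphi^df_d+4(d-2)=(2-2/d)\,\varphi^df_2+(d-2)R .
$$

The constant added in $V$ can be integrated exactly in (C.2). This gives

$$
\widetilde C=C_0-4\varepsilon Bz^{\varepsilon-1},\qquad C_0(z)=\frac{d^2}{(2\pi)^\nu}\int_0^\infty y^{-\varepsilon}V(y)K(d\,zy)\,dy .
\tag{D.2}
$$

The amplitude has the expansion

$$
\ln B=\ln4+\nu\ln\frac\nu\pi+(C_E-2\ln2)\,\varepsilon+\frac{\pi^2}4\varepsilon^2-\frac53\zeta(3)\,\varepsilon^3+\ldots
\tag{D.3}
$$

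Its values are $B=1.2358\ldots$ at $d=2.07$ and $B=1.2226\ldots$ at $d=2.1$.

**1. Bounds on $V$.** For $d=1$ one has $\mathbb E_y(1-x^2)=m/y$, and hence $f_1=(1+m)(2+m/y)+(m/y)'$. For $d=2$,

$$
\mathbb E_yq=(1+m)^2(1-m)-\tfrac12(1+3m)\kappa-\tfrac14\kappa' .
$$

With (A.1), (A.2), (A.5) and (C.5), we find

$$
2(1+m)\le f_1\le(1+m)(3-m^2),\qquad\tfrac12(1-m^2)(3+m)\le f_2\le12(1-m).
\tag{D.4}
$$

By (A.4), $A\le(1+m)^2$. By (C.3) and (A.2), $-A_2\le6m(1-m^2)$. Using $3(d-1)/d<1.6$, these give

$$
d\,(U-4)\le(1-m)\,[\,2.6\,m(1+m)-4\,].
$$

By (A.6), $\varphi^{-d}\ge m^\nu\ge1-\nu(1-m)$. Hence

$$
U-4\varphi^{-d}\le(1-m)\,[\,2.3+1.3\,m(1+m)\,]\le1.55\,f_2 .
$$

It follows that

$$
V\ge\Theta\,\varphi^df_2,\qquad\Theta:=2-\frac2d-1.55\,(d-2)\ge0.892,\qquad d^2\Theta\ge3.936 .
\tag{D.5}
$$

In the other direction, $U\ge0$ by (C.3), so $R\le4$. By (A.1), $A\ge2m^2(1+m)\ge4-10(1-m)$. By (C.3) and (A.4), $A_2\le12(1-m)$. With (D.4), this gives $U\ge4-8(1-m)$.

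For $y\ge2$, (A.3) gives $m\ge\frac23$, and (A.4) then gives $U\ge4-6/y$. By (A.6), $R\le6/y+4.2e^{-4y}$ in this range. Thus

$$
R\le\min(4,8/y)\quad(y>0),\qquad V\le9/y\quad(y\ge6).
\tag{D.6}
$$

For the last bound, $m\ge0.89$ when $y\ge6$, so that $(2-2/d)\varphi^df_2\le6.3\,m^{-2.05}/y<8.1/y$.

**2. Lower bound on $C_0$.** By (A.5),

$$
\Xi\ge\Xi_0:=\frac4\pi\int_0^1a(2-a)e^{-2ya}da,\qquad\int_0^\infty ye^{-2\tau y}\,\Xi_0\,dy=\frac{j(\tau)}\pi ,
$$

where

$$
j(\tau)=\int_0^1\frac{a(2-a)}{(a+\tau)^2}\,da=2(1+\tau)\ln\Big(1+\frac1\tau\Big)-2-\frac1{1+\tau}
$$

is decreasing and convex.

Eq. (D.5) reads $(2\pi)^{-\nu}y^{-\varepsilon}V\ge\Theta\,y\chi^{2\varepsilon}\,\Xi$. With the lower bounds on $K$ and $\chi$, we obtain

$$
C_0(z)\ge\frac{d^2\Theta}{\pi^{1+2\varepsilon}}\;j\Big(\frac{3d\,z}8+\frac\varepsilon6\Big)\ge1.11\,j(0.8z+0.01).
\tag{D.7}
$$

**3. Proof of (a).** For $d=2$, the same argument gives $\widetilde C\ge\frac4\pi j(3z/4)$. By convexity,

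$$
\Psi(1)\ge1-\frac4\pi+\frac{j(3/16)+j(9/16)}{2\pi}>-0.274+\frac{1.54+0.55}{2\pi}>0 .
$$

Concavity of $\Phi$ extends this to all $z\ge1$. Monotonicity in $d$ extends it to all $d\ge2$.

**4. Proof of (b).** We first show that $\widetilde C>0$ on $0.07\le z\le1$. One has $\partial_\varepsilon\ln B>-2$, so $\varepsilon Bz^\varepsilon$ increases with $\varepsilon$ in this range. Hence $4\varepsilon Bz^{\varepsilon-1}\le0.245\,z^{-0.95}$.

Next, consider

$$
z^{0.95}j(0.8z+0.01)=\int_{0.01}^{1.01}\frac{z^{0.95}(a-0.01)(2.01-a)}{(a+0.8z)^2}\,da .
$$

The integrand is jointly log-concave in $(\ln a,\ln z)$. Marginals of log-concave functions are log-concave [15], so the minimum over $z$ is attained at an end point. Since $j(0.066)>2.99$ and $j(0.81)>0.35$, (D.7) gives $z^{0.95}C_0>0.26$ throughout. Thus $\widetilde C>0$ on this interval.

Now let $z\le0.07$ and put $\gamma=1-\varepsilon$. The operator $z\partial_z+\gamma$ annihilates the singular term in (D.2). By the definition of $K$, $(z\partial_z+\gamma)\widetilde C$ is therefore $d^2$ times an average of

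$$
(2\pi)^{-\nu}\int_0^\infty(\gamma-\eta y)\,e^{-\eta y}\,y^{-\varepsilon}V\,dy,\qquad0<\eta\le d\,z\le0.147 .
$$

Split this integral at $y_0=\gamma/\eta>6$.

For $y\le y_0$, we use $\chi(y)\ge\chi(y_0)$, together with (A.6) and (D.5). In units of $(2\pi y_0)^{-\varepsilon}$, this part is at least

$$
0.89\int_0^\infty(0.95-0.147y)_+\,e^{-0.147y}\,y\,\Xi_0\,dy\ \ge\ \frac{0.89}\pi\big[\tau j'+0.95j\big]_{\tau=0.0735}>0.32 .
$$

Here $j=2.825\ldots$ and $\tau j'=-1.542\ldots$

For $y\ge y_0$, we use (D.6). In the same units, the modulus of this part is at most

$$
\frac9{2\pi}\int_\gamma^\infty\Big(1-\frac\gamma Y\Big)e^{-Y}dY\le\frac9{2\pi}\,\frac{e^{-\gamma}}{1+\gamma}<0.29 ,
$$

by Jensen's inequality.

Hence $z^\gamma\widetilde C$ increases strictly on $(0,0.07]$, and $\widetilde C$ changes sign at most once on $(0,1]$. For $d>2$, (2.11) shows that $\Psi<1$ at small $z$. So $\widetilde C$ is first negative and then positive, and (b) follows from (D.1).

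**5. Proof of (c).** Let $d=2.1$ and $z\le0.07$. The tangent at $z=0.05$ to the concave function $Bz^{\varepsilon}$ gives $Bz^\varepsilon\le1+\frac{20}{19}z$, because $B\cdot0.05^{0.05}<1.05262<\frac{20}{19}$.

The correction from $n-1$ to the singular term in (D.1) is below $0.015z$. By (D.7) and convexity, the mean of $C_0$ over $[0,z]$ is at least $1.11\,j(0.038)$, and $j(0.038)>3.90$. Therefore

$$
\Psi(z)\ge z\Big(\frac{1.11\cdot3.90}4-\frac{20}{19}-0.015\Big)>0 .
$$

On $[0.07,1]$ the function $\Psi$ increases, and (a) covers $z\ge1$.

**6. Proof of (d).** Let $z\le0.006$. For $d=2$,

$$
\widetilde C\big|_{d=2}=\int_0^2w\,(2-a)^2a^{1/2}(a+z)^{-3/2}da .
$$

For $a\le\frac34$, (A.5) gives $w(2-a)^2\le8/\pi$. Indeed, with $x=c^2$ and $\frac12\le c\le1$,

$$
8c-(3-c)(1+c^2)^2=(1-c)(6c+2c^3-c^4-3)\ge0 .
$$

Also $\int_0^{3/4}a^{1/2}(a+z)^{-3/2}da\le\ln(3/z)-2+8z/3$. The range $a\ge\frac34$ contributes at most $\frac{16}9\Xi(0)=\frac{28}9$. Altogether,

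$$
\widetilde C\big|_{d=2}\le\frac8\pi\Big(\ln\frac1z+0.34\Big).
$$

Since $\chi\le1$ and $K$ decreases, the term of $V$ containing $f_2$ contributes at most $\frac12d(d-1)\,\widetilde C|_{d=2}$ to $C_0$.

For the term containing $R$, we use (D.6) and split the integral at $y=2$ and $y=2/(d\,z)$. The three pieces of $\int y^{-\varepsilon}RK\,dy$ are at most $8.14$, $8\ln(1/(d\,z))$ and $8$. Hence

$$
C_0\le\frac{4d(d-1)}\pi\Big(\ln\frac1z+0.34\Big)+\frac{8(d-2)d^2}{(2\pi)^\nu}\Big(\ln\frac1z+1.33\Big).
\tag{D.8}
$$

For $d=2.07$, this is below $3.18\ln(1/z)+1.44$. At $z=0.006$ we then have $\frac14\int_0^znC_0\,dz'<0.0315$, while $Bz^\varepsilon>1.033$. Therefore

$$
\Psi(0.006)<1-1.033+0.0315<0 .
$$

**7. Proof of (2.10).** By (D.1), (D.2), (D.7) and (D.8),

$$
\Psi=1-Bz^\varepsilon+O(z\ln z)
$$

uniformly for $2<d\le2.1$. By (D.3), $B^{-1/\varepsilon}\simeq4\pi e^{-1-C_E}(\pi/4)^{1/\varepsilon}$ as $\varepsilon\to0$.

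For any fixed $c>0$, it follows that $\Psi(cB^{-1/\varepsilon})=1-c^\varepsilon$ up to terms exponentially small in $1/\varepsilon$. The first zero of $\Psi$ is therefore asymptotic to $B^{-1/\varepsilon}$. With $\lambda\simeq z/2$, this is (2.10).

## References

[1] T.H. Berlin and M. Kac, Phys. Rev. **86**, 821 (1952).

[2] H.W. Lewis and G.H. Wannier, Phys. Rev. **88**, 682 (1952).

[3] G. Obermair, in J.I. Budnick and M.P. Kawatra (eds), *Dynamical aspects of critical phenomena*, Gordon and Breach (New York 1972).

[4] M. Henkel and C. Hoeger, Z. Phys. B **55**, 67 (1984).

[5] T. Vojta, Phys. Rev. B **53**, 710 (1996).

[6] S. Wald and M. Henkel, *Quantum phase transition in the spin-anisotropic quantum spherical model*, J. Stat. Mech. P07006 (2015); arXiv:1503.06713.

[7] S. Wald, G.T. Landi and M. Henkel, *Lindblad dynamics of the quantum spherical model*, arXiv:1707.06273.

[8] Y. Nishiyama, Eur. Phys. J. B **92**, 167 (2019); arXiv:1908.01248.

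[9] Y. Nishiyama, arXiv:2102.09083 and arXiv:2111.10768.

[10] G. Pólya, Math. Ann. **84**, 149 (1921).

[11] G.N. Watson, Quart. J. Math. **10**, 266 (1939).

[12] E.W. Montroll, J. Soc. Indust. Appl. Math. **4**, 241 (1956).

[13] D.E. Amos, Math. Comp. **28**, 239 (1974).

[14] D. Ruiz-Antolín and J. Segura, *A new type of sharp bounds for ratios of modified Bessel functions*, arXiv:1606.02008.

[15] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
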